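\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{tikz}

\def\cA{\mathscr{A}}
\def\cC{\mathscr{C}}
\def\cH{\mathscr{H}}
\def\cS{\mathscr{S}}
\def\cT{\mathscr{T}}
\def\BR{\mathbb{R}}
\def\BZ{\mathbb{Z}}
\def\Grn{\operatorname{Gr}^{\geqslant}}
\def\Grp{\operatorname{Gr}^{+}}
\def\Max{\operatorname{Max}}
\def\conv{\operatorname{conv}}

\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Construction}[Lemma]{Construction}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Dissections and largest minors]{Polygon dissections and largest minors in the totally non-negative Grassmannian}
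\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farber and Postnikov determined which minors can be simultaneously largest in the totally positive Grassmannian, and in the totally non-negative Grassmannian of rank two.  We solve the non-negative problem in every rank.  The maximal arrangements of largest minors are in bijection with two-coloured polygon dissections, and we find sharp bounds for their size.  We also give a subexponential bound for the number of smallest minors in the totally positive case.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

The notion studied in this paper was introduced by Farber and Postnikov \cite[sec.\ 3]{FP}.

\begin{Definition}
\label{def:arrangement}
Write $[n] = \{ 1, \ldots, n \}$.  If $X$ is a real $k \times n$-matrix and $I \subseteq [n]$ has $k$ elements, then $\Delta_I = \Delta_I( X )$ is the minor with column set $I$.

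The {\em totally non-negative Grassmannian} $\Grn( k,n )$ consists of the matrices of rank $k$ with all $\Delta_I \geqslant 0$, modulo left multiplication by matrices of positive determinant.  The subset where all $\Delta_I > 0$ is $\Grp( k,n )$.  For $X \in \Grn( k,n )$ set
\[
  M( X ) = \{\, I \mid \Delta_I > 0 \,\}
  \;\;,\;\;
  \Max( X ) = \{\, I \mid \Delta_I \geqslant \Delta_J \mbox{ for each $J$} \,\}.
\]
A family of the form $M( X )$ is a {\em positroid}.  A family of the form $\Max( X )$ is an {\em arrangement of largest minors} in $\Grn( k,n )$.  It is {\em maximal} if no other such arrangement contains it.
\hfill $\Box$
\end{Definition}

Farber and Postnikov asked for a combinatorial description of the equalities and inequalities which can hold between the minors of a point of $\Grn( k,n )$, see \cite[problem 3.2]{FP}, and they singled out the largest and the smallest minors.  In $\Grp( k,n )$ they proved that the arrangements of largest minors are the so-called sorted families, which have at most $n$ members \cite[sec.\ 5]{FP}.  Farber and Mandelshtam \cite{FM} went on to the $t$'th largest minors, again in $\Grp( k,n )$.

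Much bigger arrangements appear when minors are allowed to vanish.  For $k = 2$ they were found in \cite[sec.\ 11]{FP} and have up to about $n^2/3$ members.  We know of no earlier solution for general $k$.  Theorems A, B, and C below provide one.

\begin{Definition}
\label{def:dissection}
Let $P$ be a convex $n$-gon whose edges are numbered $1, \ldots, n$ in cyclic order.  A {\em coloured dissection} of $P$ is a division of $P$ into subpolygons by non-crossing diagonals, with each subpolygon coloured black or white so that the two sides of each diagonal have different colours.  If the black subpolygons have $p_1, \ldots, p_r$ sides, then the {\em rank} of the dissection is
\[
\tag*{$\Box$}
  1 + ( p_1 - 2 ) + \cdots + ( p_r - 2 ).
\]
\end{Definition}

{\bf Theorem A. }
{\em
Let $n \geqslant 3$ and $0 < k < n$.  The maximal arrangements of largest minors in $\Grn( k,n )$ correspond bijectively to the coloured dissections of rank $k$ of the $n$-gon.
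}

In particular, the number of maximal arrangements, summed over $k$, is a large Schr\"{o}der number: $2, 6, 22, 90, \ldots$ for $n = 3, 4, 5, 6, \ldots$.

Let $L( k,n )$ be the greatest size of an arrangement of largest minors in $\Grn( k,n )$, and let $F_1 = F_2 = 1$, $F_3 = 2, \ldots$ be the Fibonacci numbers.

{\bf Theorem B. }
{\em
Let $n \geqslant 3$ and $0 < k < n$.
\begin{enumerate}
\setlength\itemsep{4pt}

  \item  $L( k,n ) \leqslant \big( \frac{ 4 }{ 3 } \big)^{ k-1 } \big( \frac{ n }{ k } \big)^k$, with equality if $3k$ divides $n$.  For fixed $k$, the ratio of the two sides tends to $1$ as $n \rightarrow \infty$.

  \item  $L( k,n ) \leqslant F_{ n+1 }$, with equality if $k$ is $\lfloor n/2 \rfloor$ or $\lceil n/2 \rceil$.

\end{enumerate}
}

The correspondence in Theorem A is explicit.

\begin{Construction}
\label{con:A}
Let $D$ be a coloured dissection of $P$.  An {\em orientation} of $D$ places an arrow across each edge of $P$ and each diagonal of $D$, in such a way that exactly one arrow enters each white subpolygon and exactly one arrow leaves each black subpolygon.  Its {\em source set} consists of the edges of $P$ whose arrows point into $P$.  The arrangement corresponding to $D$ is
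\[
\tag*{$\Box$}
  \cA( D ) = \{\, I \subseteq [n] \mid \mbox{$I$ is the source set of an orientation of $D$} \,\}.
\]
\end{Construction}

For example, the dissection $D$ in Figure~\ref{fig:hexagon} has rank $3$, and
\[
  \cA( D ) = \{ 135, 136, 145, 146, 156, 235, 236, 245, 246, 256, 345, 346, 356 \}.
\]
These $F_7 = 13$ minors of
\[
  \begin{pmatrix}
    1 & 1 & 1 & 0 & 0 & 0 \\
    0 & 0 & 1 & 1 & 1 & 0 \\
    0 & 0 & 0 & 0 & 1 & 1
  \end{pmatrix}
\]
are equal to $1$, and the other seven vanish.

\begin{figure}
\begin{center}
  \begin{tikzpicture}
    \fill[black!35] (90:2.4) -- (-30:2.4) -- (-90:2.4) -- cycle;
    \fill[black!35] (90:2.4) -- (210:2.4) -- (150:2.4) -- cycle;
    \draw (90:2.4) -- (30:2.4) -- (-30:2.4) -- (-90:2.4) -- (210:2.4) -- (150:2.4) -- cycle;
    \draw[thick] (90:2.4) -- (-30:2.4);
    \draw[thick] (90:2.4) -- (-90:2.4);
    \draw[thick] (90:2.4) -- (210:2.4);
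    \draw (60:2.4) node {$1$};
    \draw (0:2.4) node {$2$};
    \draw (-60:2.4) node {$3$};
    \draw (-120:2.4) node {$4$};
    \draw (180:2.4) node {$5$};
    \draw (120:2.4) node {$6$};
  \end{tikzpicture}
\end{center}
\caption{A coloured dissection of the hexagon.  The two black triangles are shaded, and the rank is $3$.}
\label{fig:hexagon}
\end{figure}

Theorem A rests on a description of all the arrangements, maximal or not, which occur for a given positroid.  From now on, elements of $[n]$ are read modulo $n$, we set $a^+ = a+1$, and $Sab$ is short for $S \cup \{ a,b \}$.

\begin{Definition}
\label{def:chamber}
A family of $k$-subsets of $[n]$ is {\em sorted} if any two members can be written $\{ i_1 < \cdots < i_k \}$ and $\{ j_1 < \cdots < j_k \}$ with $i_1 \leqslant j_1 \leqslant i_2 \leqslant j_2 \leqslant \cdots \leqslant j_k$.

A positroid $M$ is {\em connected} if there is no proper non-empty $E \subset [n]$ for which $| I \cap E |$ is the same for all $I \in M$.  Let $M$ be connected.  Two maximal sorted subfamilies of $M$ are {\em linked} if there are four distinct elements $a,a^+,b,b^+$ and a $( k-2 )$-set $S$ containing none of them, such that:
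\begin{enumerate}
\setlength\itemsep{4pt}

  \item  One subfamily arises from the other by replacing $Sab^+$ with $Sa^+b$.

  \item  At least one of $Saa^+$ and $Sbb^+$ is not in $M$.

\end{enumerate}
Linking generates an equivalence relation.  The union of the subfamilies in an equivalence class is a {\em chamber} of $M$.  A {\em face} of a chamber $\cC$ is the set of members $I \in \cC$ which maximise $\sum_{ a \in I } w_a$, for some $w \in \BR^n$.
\hfill $\Box$
\end{Definition}

A {\em rescaling} of $X$ is obtained by multiplying each column by a positive number.

{\bf Theorem C. }
{\em
Let $X \in \Grn( k,n )$ have connected positroid $M$.  The families $\Max( Y )$, where $Y$ runs through the rescalings of $X$, are precisely the faces of the chambers of $M$.
}

For a disconnected positroid, the arrangements are the products of arrangements of the components, see Lemma~\ref{lem:components}.  If $M$ contains every $k$-set, then no subfamilies are linked, and Theorem C becomes the theorem of Farber and Postnikov on $\Grp( k,n )$.

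For smallest minors we only have a partial result.  It was conjectured in \cite[sec.\ 5]{FP} that a point of $\Grp( k,n )$ has at most $k( n-k )+1$ of them, and we do not decide this.  The best general upper bound we know from the literature is $O( n^{ k-k/( k+1 ) } )$ for fixed $k$, which holds for equal minors of any value \cite{FRS}.  The following lowers the exponent for each $k \geqslant 5$ and is subexponential in $n$, uniformly in $k$.

{\bf Theorem D. }
{\em
Let $0 < k < n$.  A point of $\Grp( k,n )$ has at most $28\, n^{ 2 \lfloor \sqrt{k} \rfloor }$ minors of smallest value.
}

Several ingredients are due to others.  The families $\cA( D )$ are the connected series-parallel positroids, and their description by dissections is familiar from tilings of the hypersimplex, see \cite{LPW}, \cite{PSBW}, and \cite{SW}.  What is new in Theorem A is that they govern the largest minors of arbitrary points.  The proof degenerates a point by means of generic edge weights on a plabic graph, a device used by Speyer and Williams \cite{SW} to study finest positroidal subdivisions.  Theorem C extends the method of \cite{FP}, which combines Skandera's inequalities \cite{Sk} with rescaling and the triangulation in \cite{LP}.

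Here is a guide to the sections.  Section~\ref{sec:heights} encodes subsets by height functions and records the basic inequality between minors.  Section~\ref{sec:ThmC} deduces Theorem C.  Section~\ref{sec:gluing} studies the families $\cA( D )$ by gluing triangles.  Theorems A, B, and D are proved in Sections~\ref{sec:ThmA}, \ref{sec:ThmB}, and~\ref{sec:ThmD}, and Section~\ref{sec:questions} lists what remains open.

\section{Subsets versus height functions}
\label{sec:heights}

\begin{Remark}
\label{rmk:standard}
We use the following standard facts about $X \in \Grn( k,n )$, see \cite{ARW} and \cite{L}.
\begin{enumerate}
\setlength\itemsep{4pt}

  \item  Moving the last column to the front and multiplying it by $( -1 )^{ k-1 }$ shifts the indices of all minors cyclically.  So only the cyclic ordering of $[n]$ matters.

  \item  If $a,b,c,d$ are distinct and cyclically ordered, and $S$ is a $( k-2 )$-set containing none of them, then
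\begin{equation}
\label{equ:Pluecker}
  \Delta_{ Sac }\Delta_{ Sbd } = \Delta_{ Sab }\Delta_{ Scd } + \Delta_{ Sad }\Delta_{ Sbc }.
\end{equation}

  \item  Let $S,E \subseteq [n]$ be disjoint.  The numbers $\Delta_{ S \cup K }$ with $K \subseteq E$ and $|K| = k - |S|$, if not all zero, are the minors of a point of $\Grn( k-|S|,|E| )$.  It is obtained by factoring out the span of the columns in $S$ and changing the signs of some columns in $E$.

  \item  $\Grp( k,n )$ is dense in $\Grn( k,n )$.

  \item  $M( X )$ is the set of bases of a matroid.  Let $e_I \in \BR^n$ be the indicator vector of $I$.  If $M( X )$ is connected, then the convex hull of the $e_I$ with $I \in M( X )$ has dimension $n-1$.
\hfill $\Box$

\end{enumerate}
\end{Remark}

\begin{Definition}
\label{def:height}
A {\em height function} is a map $h : \BZ \rightarrow \BZ$ satisfying
\[
  h( a ) - h( a-1 ) \in \{ 0,1 \}
  \;\;,\;\;
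  h( a+n ) = h( a ) + k.
\]
The set $\cH$ of height functions is closed under pointwise maximum $\vee$ and pointwise minimum $\wedge$.  Each $h \in \cH$ determines the $k$-set
\[
  I( h ) = \{\, a \in [n] \mid h( a ) - h( a-1 ) = 1 \,\},
\]
and $I( h )$ determines $h$ up to an additive constant.  We write $\Delta( h ) = \Delta_{ I( h ) }$.  The indicator function of $a + n\BZ$ is denoted by $\varepsilon_a$.
\hfill $\Box$
\end{Definition}

Observe that a family is sorted if and only if the height functions of its members, with all choices of additive constants, are totally ordered.

For $n \geqslant 2$ and $h \in \cH$, we have $h + \varepsilon_a \in \cH$ if and only if $I( h )$ contains $a^+$ but not $a$.  In that case, adding $\varepsilon_a$ replaces $a^+$ with $a$.  Suppose that $h + \varepsilon_a$ and $h + \varepsilon_b$ are distinct and both in $\cH$.  Then $a,a^+,b,b^+$ are distinct, $I( h ) = Sa^+b^+$ for a set $S$ containing none of them, and Equation~\eqref{equ:Pluecker} reads
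\begin{equation}
\label{equ:square}
  \Delta( h )\Delta( h + \varepsilon_a + \varepsilon_b )
  = \Delta( h + \varepsilon_a )\Delta( h + \varepsilon_b )
  + \Delta_{ Saa^+ }\Delta_{ Sbb^+ }.
\end{equation}

The next lemma is a case of Skandera's inequalities \cite{Sk}; see also \cite[sec.\ 8.4]{L}.  We include a proof because strictness will be needed.

\begin{Lemma}
\label{lem:supermodular}
For $X \in \Grn( k,n )$ and $g,h \in \cH$ we have
\[
  \Delta( g )\Delta( h ) \leqslant \Delta( g \vee h )\Delta( g \wedge h ).
\]
The inequality is strict if $X \in \Grp( k,n )$ and $g,h$ are incomparable.
\end{Lemma}

\begin{proof}
By Remark~\ref{rmk:standard}(iv) it is enough to prove the second statement.  Incomparable height functions exist only if $0 < k < n$.

We first show that if $m \leqslant g$ are distinct elements of $\cH$, then there is an $a$ with $m + \varepsilon_a \in \cH$ and $m + \varepsilon_a \leqslant g$.  Among the $a$ with $m( a ) < g( a )$, choose one which minimises the periodic function $m( a ) - ka/n$.  If $m( a-1 ) = m( a ) - 1$, then $m( a-1 ) < g( a-1 )$ and $a-1$ gives a smaller value.  If $m( a+1 ) = m( a )$, then $m( a+1 ) < g( a+1 )$ and $a+1$ gives a smaller value.  Neither can happen, so $m + \varepsilon_a \in \cH$.

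Now set $m = g \wedge h$.  There are chains $m = g_0 < \cdots < g_r = g$ and $m = h_0 < \cdots < h_s = h$ in $\cH$, with $r,s \geqslant 1$, in which each step adds some $\varepsilon_a$.  The functions $g-m$ and $h-m$ have disjoint supports, so $g_i \vee h_j = g_i + h_j - m$.  Equation~\eqref{equ:square} gives
\[
  \Delta( g_i \vee h_{ j-1 } )\Delta( g_{ i-1 } \vee h_j )
  < \Delta( g_i \vee h_j )\Delta( g_{ i-1 } \vee h_{ j-1 } ).
\]
Multiply over $1 \leqslant i \leqslant r$ and $1 \leqslant j \leqslant s$ and cancel.
\end{proof}

\section{Proof of Theorem C}
\label{sec:ThmC}

\begin{Setup}
\label{set:phi}
Let $X \in \Grn( k,n )$ have connected positroid $M$.  Set $f( I ) = \log \Delta_I$ for $I \in M$, and let $\conv( M )$ be the convex hull of the $e_I$ with $I \in M$.  For $x \in \conv( M )$ set
\[
  \varphi( x ) = \max \Big\{\, \sum_{ I \in M } \lambda_I f( I ) \;\Big|\; \lambda_I \geqslant 0, \; \sum_{ I \in M } \lambda_I = 1, \; \sum_{ I \in M } \lambda_I e_I = x \,\Big\}.
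\]
The function $\varphi$ is concave, and $\varphi( e_I ) = f( I )$ because $e_I$ is a vertex of the unit cube.
\hfill $\Box$
\end{Setup}

We need the following result, see \cite[sec.\ 2]{LP}: {\em The sorted families are the vertex sets of the simplices in a triangulation of the hypersimplex}, that is, of the convex hull of all $e_I$ with $|I| = k$.

\begin{Lemma}
\label{lem:concave}
The sorted subfamilies of $M$ triangulate $\conv( M )$, and $\varphi$ is affine on each simplex.  Each maximal sorted subfamily of $M$ has $n$ members.
\end{Lemma}

\begin{proof}
For $h \in \cH$ set $s( h ) = \sum_{ a=1 }^n h( a )$ and $Q( h ) = n\sum_{ a=1 }^n h( a )^2 - s( h )^2$.  Adding a constant to $h$ does not change $Q( h )$, so we may write $Q( I )$.  If $g$ and $h$ are incomparable, then $s( g \vee h ) + s( g \wedge h ) = s( g ) + s( h )$ while $s( g \vee h )$ exceeds both $s( g )$ and $s( h )$.  Hence
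\begin{equation}
\label{equ:Q}
  Q( g \vee h ) + Q( g \wedge h ) < Q( g ) + Q( h ).
\end{equation}

Let $x \in \conv( M )$.  Among the $\lambda$ which attain the maximum $\varphi( x )$, choose one which minimises $\sum \lambda_I Q( I )$.  Suppose that its support is not sorted.  Then the support has members $I( g )$ and $I( h )$ with $g,h$ incomparable.  By Lemma~\ref{lem:supermodular}, the sets $I( g \vee h )$ and $I( g \wedge h )$ are in $M$.  Moving a small weight from each of the first two sets to each of the last two preserves $x$, does not decrease $\sum \lambda_I f( I )$, and decreases $\sum \lambda_I Q( I )$ by Equation~\eqref{equ:Q}.  This is a contradiction.

So the support of $\lambda$ is a sorted subfamily of $M$, and $\lambda$ gives the barycentric coordinates of $x$ in the triangulation of the hypersimplex.  This proves the first sentence of the lemma.  The second follows because $\conv( M )$ is convex of dimension $n-1$.
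\end{proof}

\begin{Lemma}
\label{lem:walls}
Suppose that two maximal sorted subfamilies of $M$ have exactly $n-1$ members in common.  Then $\varphi$ is affine on the union of their simplices if and only if they are linked.
\end{Lemma}

\begin{proof}
The height functions of a sorted family with $n$ members form a chain which takes $n$ steps to get from $h$ to $h+1$.  So each step adds a single $\varepsilon_a$.  Up to additive constants, the chain of the $n-1$ common members therefore has just one longer step, say from $h$ to $h + \varepsilon_a + \varepsilon_b$.  The two remaining members must be
\[
  I( h + \varepsilon_a ) = Sab^+
  \;\;,\;\;
  I( h + \varepsilon_b ) = Sa^+b,
\]
where $I( h ) = Sa^+b^+$ and $I( h + \varepsilon_a + \varepsilon_b ) = Sab$ are common members.  Note that the pair $\{ Sab^+,Sa^+b \}$ determines the pair $\{ Saa^+,Sbb^+ \}$.

Since $e_{ Sab^+ } + e_{ Sa^+b } = e_{ Sab } + e_{ Sa^+b^+ }$, the function $\varphi$ is affine on the union if and only if
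\[
  f( Sab^+ ) + f( Sa^+b ) = f( Sab ) + f( Sa^+b^+ ).
\]
By Equation~\eqref{equ:square} this means $\Delta_{ Saa^+ }\Delta_{ Sbb^+ } = 0$, which is Definition~\ref{def:chamber}(ii).
\end{proof}

\begin{proof}[Proof of Theorem C]
Each maximal simplex determines an affine function $\ell$ on $\conv( M )$ which agrees with $\varphi$ on that simplex.  By concavity, $\ell \geqslant \varphi$ and the set $C$ where $\ell = \varphi$ is convex.  It is a union of simplices and has full dimension, so any two maximal simplices in $C$ are joined within $C$ by a sequence in which consecutive simplices share a facet.  Lemma~\ref{lem:walls} now shows that the families
\[
  \cC = \{\, I \in M \mid f( I ) = \ell( e_I ) \,\}
\]
are precisely the chambers of $M$.

Let $x$ be the barycentre of the $e_I$ with $I \in \Max( X )$, and choose $\ell$ as above with $\ell( x ) = \varphi( x )$.  Now $\varphi( x )$ is the maximum of $f$, while $\ell( e_I ) \geqslant f( I ) = \varphi( x )$ for $I \in \Max( X )$.  Averaging forces equality for each such $I$, so $\Max( X )$ is contained in the chamber $\cC$ of $\ell$.  It is the face on which $\ell$ is maximal.  The same argument applies to each rescaling of $X$.

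Conversely, consider the face of a chamber $\cC$ defined by $w \in \BR^n$.  Rescaling $X$ and normalising its minors adds an arbitrary affine function of $e_I$ to $f( I )$.  So for each $\delta > 0$ there is a rescaling $Y$ with
\[
  \log \Delta_I( Y ) = f( I ) - \ell( e_I ) + \delta \sum_{ a \in I } w_a
\]
for $I \in M$.  The difference $f( I ) - \ell( e_I )$ is zero on $\cC$ and negative on $M \setminus \cC$.  Hence $\Max( Y )$ is the given face when $\delta$ is small.
\end{proof}

We now drop the assumption that the positroid is connected.

\begin{Lemma}
\label{lem:components}
Let $X \in \Grn( k,n )$, and let $E_1, \ldots, E_c$ be the connected components of the matroid $M = M( X )$.  There are totally non-negative points $X_j$ with column sets $E_j$ and connected positroids $M_j = \{\, I \cap E_j \mid I \in M \,\}$, such that
\[
  \Delta_I( X ) = \Delta_{ I \cap E_1 }( X_1 ) \cdots \Delta_{ I \cap E_c }( X_c )
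\]
for $I \in M$.  The families $\Max( Y )$, where $Y$ is a rescaling of $X$, are precisely the families $\{\, I_1 \cup \cdots \cup I_c \mid I_j \in \cA_j \,\}$ in which each $\cA_j$ is a face of a chamber of $M_j$.
\end{Lemma}

\begin{proof}
Fix $B \in M$ and define $X_j$ by Remark~\ref{rmk:standard}(iii) with $S = B \setminus E_j$ and $E = E_j$.  The space $\BR^k$ is the direct sum of the spans of the columns in the $E_j$.  So $M$ consists of all unions $I_1 \cup \cdots \cup I_c$ with $I_j \in M_j$, and the formula holds up to signs and a constant positive factor.  Both sides are positive, and the factor can be absorbed into $X_1$.  The last statement follows from Theorem C, since the $X_j$ can be rescaled independently.
\end{proof}

\begin{Definition}
An {\em octahedron} in a positroid $M$ consists of six sets as in Equation~\eqref{equ:Pluecker} which all belong to $M$.  A point of $\Grn( k,n )$ is {\em unimodular} if its non-zero minors are all equal; we then normalise them to be $1$.
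\hfill $\Box$
\end{Definition}

By Equation~\eqref{equ:Pluecker}, the positroid of a unimodular point has no octahedron.

\begin{Lemma}
\label{lem:transfer}
Let $X,X' \in \Grn( k,n )$.
\begin{enumerate}
\setlength\itemsep{4pt}

  \item  If $M( X ) = M( X' )$, then $X'$ has a rescaling $Y$ with $\Max( Y ) = \Max( X )$.

  \item  If $M( X )$ has no octahedron, then $X$ has a unimodular rescaling.

\end{enumerate}
\end{Lemma}

\begin{proof}
(i)  The list of families in Lemma~\ref{lem:components} depends only on the positroid.

(ii)  None of the $M_j$ has an octahedron.  By the proof of Lemma~\ref{lem:walls}, any two maximal sorted subfamilies of $M_j$ whose simplices share a facet are linked.  So $M_j$ is itself a chamber, and Lemma~\ref{lem:components} gives a rescaling $Y$ with $\Max( Y ) = M( X )$.
\end{proof}

\section{Gluing coloured triangles}
\label{sec:gluing}

\begin{Remark}
\label{rmk:orientations}
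Construction~\ref{con:A} also makes sense if adjacent subpolygons are permitted to have the same colour.  It has the following properties.
\begin{enumerate}
\setlength\itemsep{4pt}

  \item  Erasing a diagonal between two subpolygons of the same colour changes neither $\cA( D )$ nor the rank.  Indeed, two arrows in total enter two adjacent white subpolygons, and one of these crosses the common side.  Conversely, if one arrow enters their union, then there is a unique valid arrow across the common side.  Black subpolygons are similar.

  \item  Exchanging the two colours and reversing all arrows replaces each member of $\cA( D )$ by its complement.

  \item  An arrow on one side of a subpolygon can always be completed to a valid choice on all its sides.  Since the subpolygons are arranged in a tree, orientations exist.

  \item  The arrows on all but one of the sides of a subpolygon determine the last arrow.  So an orientation is determined by its source set.

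  \item  If there are $s$ subpolygons and the source set is $I$, then $|I| + s - 1$ arrows enter subpolygons.  This number is also $s + \sum ( p_i - 2 )$, where the sum is over the black subpolygons.  Hence $|I|$ is the rank of $D$.
\hfill $\Box$

\end{enumerate}
\end{Remark}

To {\em glue a triangle} onto an edge $e$ of a coloured dissection $D_0$ is to attach a black or white triangle along $e$, and then erase $e$ if it has the same colour on both sides.  The edge $e$ is replaced by two consecutive edges $e'$ and $e''$.  By triangulating its subpolygons, we see that each coloured dissection can be built from a single triangle in this way.

\begin{Lemma}
[Gluing a triangle]
\label{lem:gluing}
Let $D$ be obtained by gluing a triangle onto the edge $e$ of $D_0$.  Then $\cA( D )$ is obtained by replacing each $I \in \cA( D_0 )$ with the following sets.
\[
\begin{array}{c|cc}
  & e \notin I & I = K \cup \{ e \}, \; e \notin K \\[1mm] \hline
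  \mbox{white triangle} & I & K \cup \{ e' \}, \; K \cup \{ e'' \} \rule{0pt}{5mm} \\[1mm]
  \mbox{black triangle} & \;\; I \cup \{ e' \}, \; I \cup \{ e'' \} \;\; & K \cup \{ e',e'' \}
\end{array}
\]
\end{Lemma}

\begin{proof}
The arrow across $e$ enters the new triangle if $e \notin I$ and leaves it if $e \in I$.  The table lists the valid choices of arrows across $e'$ and $e''$.  Now use Remark~\ref{rmk:orientations}(i).
\end{proof}

\begin{Lemma}
\label{lem:incomparable}
If $D$ and $D'$ are coloured dissections of the $n$-gon with $\cA( D ) \subseteq \cA( D' )$, then $D = D'$.
\end{Lemma}

\begin{proof}
We use induction on $n$.  For $n = 3$, the two coloured dissections have different ranks.

Suppose $n \geqslant 4$.  Some subpolygon of $D'$ has two consecutive edges $e',e''$ of the $n$-gon among its sides, and by Remark~\ref{rmk:orientations}(ii) we can assume that it is white.  Then no member of $\cA( D' )$ contains both $e'$ and $e''$, so neither does any member of $\cA( D )$.

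Consider the path of subpolygons of $D$ which leads from $e'$ to $e''$.  Assume that it contains a black subpolygon $R$.  Place arrows along the path, pointing from $e'$ towards $R$ and from $e''$ towards $R$.  Then $R$ has two incoming arrows and at least one unused side, while each other subpolygon on the path has one incoming and one outgoing arrow.  In each case the arrows can be completed to a valid choice, and Remark~\ref{rmk:orientations}(iii) extends this to an orientation of $D$.  Its source set contains $e'$ and $e''$, a contradiction.  Since colours alternate, the path must consist of a single white subpolygon.

Hence $D$ and $D'$ arise from coloured dissections $D_0$ and $D'_0$ of the $( n-1 )$-gon by gluing a white triangle onto the same edge $e$.  By Lemma~\ref{lem:gluing}, we recover $\cA( D_0 )$ by taking the members of $\cA( D )$ which omit $e''$ and renaming $e'$ as $e$.  The same holds for $D'_0$, so $\cA( D_0 ) \subseteq \cA( D'_0 )$.  By induction $D_0 = D'_0$, whence $D = D'$.
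\end{proof}

\section{Proof of Theorem A}
\label{sec:ThmA}

A {\em plabic graph} is a plane graph $G$ in a disc, with $n$ boundary vertices of degree one numbered in cyclic order, and with interior vertices coloured black or white.  We require each component to meet the boundary.  A {\em perfect orientation} has exactly one incoming edge at each white vertex and exactly one outgoing edge at each black vertex.  Its {\em source set} consists of the boundary vertices which are sources, and $M( G )$ denotes the family of all source sets.  Its members have a common size $k$.

We need the following known result.  Part (i) is due to Talaska \cite{T}; see \cite{PSW} for the translation from flows to perfect orientations.  Part (ii) is due to Postnikov \cite[secs.\ 11 and 12]{P}.  There is also an account in terms of matchings in \cite[secs.\ 4 and 7]{L}.

\begin{Theorem}
\label{thm:plabic}
\begin{enumerate}
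\setlength\itemsep{4pt}

  \item  Let $G$ be a plabic graph with a perfect orientation $O_0$ and positive edge weights.  Let the weight of a perfect orientation be the product of the weights of the edges on which it differs from $O_0$.  There is a point of $\Grn( k,n )$ such that each $\Delta_I$ is the sum of the weights of the perfect orientations with source set $I$.

  \item  Each positroid $M$ is $M( G )$ for a plabic graph $G$ in which any interior leaf is adjacent to a boundary vertex, and for which the cell $\{\, X \mid M( X ) = M \,\}$ has dimension one less than the number of regions into which $G$ cuts the disc.

\end{enumerate}
\end{Theorem}

The next lemma is essentially known, compare \cite{LPW} and \cite{SW}.

\begin{Lemma}
\label{lem:trees}
Let $n \geqslant 3$.
\begin{enumerate}
\setlength\itemsep{4pt}

  \item  If $D$ is a coloured dissection of the $n$-gon, then $\cA( D )$ is the positroid of a unimodular point.

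  \item  If a unimodular point has connected positroid $M$, then $M = \cA( D )$ for some $D$.

\end{enumerate}
\end{Lemma}

\begin{proof}
(i)  The tree dual to $D$ is a plabic graph whose perfect orientations are the orientations of $D$.  Apply Theorem~\ref{thm:plabic}(i) with all weights equal to $1$, and use Remark~\ref{rmk:orientations}, (iii) and (iv).

(ii)  The positroid $M$ has no octahedron.  By Lemma~\ref{lem:transfer}(ii), each point of its cell is a rescaling of the unique unimodular point with positroid $M$.  Multiplying all columns by the same number does not move a point, so the cell has dimension at most $n-1$.

Let $G$ be as in Theorem~\ref{thm:plabic}(ii).  It cuts the disc into at most $n$ regions.  It is connected because $M$ is, since each component of $G$ contains a fixed number of sources.  A connected plabic graph with first Betti number $\beta$ cuts the disc into $n + \beta$ regions, so $G$ is a tree.  It has no interior leaves since $n \geqslant 3$.  Suppress the vertices of degree two, then contract the edges which join vertices of the same colour.  This preserves $M( G )$ and produces the tree dual to a coloured dissection.
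\end{proof}

The following is the main step.  It uses the freedom, provided by Lemma~\ref{lem:transfer}(i), to carry an arrangement through the whole cell of a positroid and out to the boundary.

\begin{Lemma}
\label{lem:degeneration}
For each $X \in \Grn( k,n )$ there is a unimodular point $Z \in \Grn( k,n )$ with $\Max( X ) \subseteq M( Z ) \subseteq M( X )$.
\end{Lemma}

\begin{proof}
Set $M = M( X )$ and choose a plabic graph $G$ with $M( G ) = M$.  For $t > 0$, give the $j$'th edge of $G$ the weight $t^{ 2^j }$, and let $X_t$ be the point provided by Theorem~\ref{thm:plabic}(i).  Then $M( X_t ) = M$.  The weights of distinct perfect orientations are distinct powers of $t$, so $\Delta_I( X_t )$ is a monic polynomial in $t$ for each $I \in M$.

Consider an octahedron in $M$.  The three products in Equation~\eqref{equ:Pluecker} are monic polynomials, so the two on the right have different degrees.  Hence the ratio
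\begin{equation}
\label{equ:ratio}
  \frac{ \Delta_{ Sab }\Delta_{ Scd } }{ \Delta_{ Sad }\Delta_{ Sbc } },
\end{equation}
evaluated at $X_t$, tends to $0$ or $\infty$ as $t \rightarrow \infty$.  This ratio is invariant under rescaling.

By Lemma~\ref{lem:transfer}(i), each $X_t$ has a rescaling $Y_t$ with $\Max( Y_t ) = \Max( X )$.  Normalise the largest minors of $Y_t$ to be $1$.  Then all its minors are in $[0,1]$, so they converge along some sequence $t \rightarrow \infty$.  The limits are not all zero and satisfy the Pl\"{u}cker relations, so they are the minors of a point $Y \in \Grn( k,n )$.  We have
\[
  \Max( X ) \subseteq M( Y ) \subseteq M.
\]
An octahedron in $M( Y )$ would give the ratio \eqref{equ:ratio} a finite non-zero limit along the sequence.  So there is none, and Lemma~\ref{lem:transfer}(ii) gives a unimodular rescaling $Z$ of $Y$.
\end{proof}

\begin{Lemma}
\label{lem:connecting}
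Let $0 < k < n$.  For each unimodular $Z \in \Grn( k,n )$ there is a unimodular $Z' \in \Grn( k,n )$ such that $M( Z' )$ is connected and contains $M( Z )$.
\end{Lemma}

\begin{proof}
It is enough to show that if $M = M( Z )$ is disconnected, then it is strictly contained in the positroid of another unimodular point.

Recall that a loop lies in no member of $M$ and a coloop in all of them, and that each loop or coloop is a component by itself.  There are consecutive elements in different components.  If each such pair consisted of two loops or two coloops, then going round the cycle would show that all elements are loops or all are coloops, contradicting $0 < k < n$.  So there are consecutive elements in different components which can be named $a$ and $b$, in one of the two orders, such that $a$ is not a loop and $b$ is not a coloop.  By Remark~\ref{rmk:standard}(i) we can assume $\{ a,b \} = \{ 1,2 \}$.

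Add column $a$ to column $b$.  For each $( k-1 )$-set $S$ omitting $a$ and $b$, this replaces $\Delta_{ S \cup \{ b \} }$ by $\Delta_{ S \cup \{ b \} } + \Delta_{ S \cup \{ a \} }$.  The other minors are unchanged.  At most one of the two summands is non-zero, since $a$ and $b$ are in different components.  So the new point is totally non-negative and unimodular.  Its positroid is strictly bigger than $M$, because some member of $M$ contains $a$ but not $b$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $Z$ is unimodular, then $\Max( Z ) = M( Z )$.  So by Lemma~\ref{lem:trees}(i) and Remark~\ref{rmk:orientations}(v), each coloured dissection $D$ of rank $k$ gives an arrangement of largest minors $\cA( D )$ in $\Grn( k,n )$.

By Lemmas~\ref{lem:degeneration}, \ref{lem:connecting}, and~\ref{lem:trees}(ii), each arrangement of largest minors in $\Grn( k,n )$ is contained in one of these.  By Lemma~\ref{lem:incomparable}, distinct dissections give families neither of which contains the other.  Hence $D \mapsto \cA( D )$ is a bijection onto the maximal arrangements.
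\end{proof}

\section{Proof of Theorem B}
\label{sec:ThmB}

By the previous section, $L( k,n )$ is the maximum of $| \cA( D ) |$ over the coloured dissections $D$ of rank $k$ of the $n$-gon.

To estimate it, we model each black triangle by the sides of an equilateral Euclidean triangle and glue the models together.  Regular Euclidean polygons are glued along dissections in a similar manner in \cite[secs.\ 2 and 3]{HJ}, where the outcome is a frieze.  Here each black triangle is placed in a new dimension.

\begin{Lemma}
\label{lem:Euclid}
Let $D$ be a coloured dissection of rank $k$ of the $n$-gon.  There are unit vectors $v_1, \ldots, v_n \in \BR^k$ such that each $k$-set $I$ satisfies
\[
  \det( v_a \mid a \in I )^2 =
  \left\{
    \begin{array}{cl}
      ( 3/4 )^{ k-1 } & \mbox{for $I \in \cA( D )$,} \\[2mm]
      0 & \mbox{otherwise.}
    \end{array}
  \right.
\]
\end{Lemma}

\begin{proof}
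For a white triangle, use three copies of a unit vector in $\BR$.  For a black triangle, use the three sides of an equilateral triangle of side length $1$ in $\BR^2$.

Suppose that vectors have been found for $D_0$, and glue a triangle onto the edge $e$.  If it is white, set $v_{ e' } = v_{ e'' } = v_e$.  The claim follows from Lemma~\ref{lem:gluing}.

If it is black, enlarge the space by an orthogonal unit vector $z$ and set
\begin{equation}
\label{equ:equilateral}
  v_{ e' } = \tfrac{ 1 }{ 2 }v_e + \tfrac{ \sqrt{3} }{ 2 }z
  \;\;,\;\;
  v_{ e'' } = \tfrac{ 1 }{ 2 }v_e - \tfrac{ \sqrt{3} }{ 2 }z.
\end{equation}
A determinant which involves neither of these vectors is zero.  One which involves exactly one of them is $\pm \sqrt{3}/2$ times the determinant of the other vectors.  Since $v_{ e' } + v_{ e'' } = v_e$, one which involves both is $\pm \sqrt{3}/2$ times the determinant of $v_e$ and the other vectors.  Again the claim follows from Lemma~\ref{lem:gluing}.
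\end{proof}

\begin{proof}[Proof of Theorem B]
(i)  We argue as in Grimmett's bound for spanning trees \cite{G}.  With the vectors of Lemma~\ref{lem:Euclid}, the matrix $W = \sum_a v_a v_a^{ T }$ is positive semidefinite with trace $n$.  The Cauchy--Binet formula and the inequality of arithmetic and geometric means give
\begin{equation}
\label{equ:CB}
  ( 3/4 )^{ k-1 }\, | \cA( D ) | = \det W \leqslant ( n/k )^k.
\end{equation}
This proves the bound, and equality holds if $W$ is a scalar matrix.

Let $n = 3km$.  For $k = 1$ the matrix $W$ is always scalar, so assume $k \geqslant 2$.  In the proof of Lemma~\ref{lem:Euclid}, gluing a white triangle increases by one the number of edges carrying a given vector.  Start with a white triangle whose edges carry $u_1$.  For $j = 1, \ldots, k-1$, glue a black triangle onto an edge carrying $u_j$.  Let $u_{ j+1 }$ and $w_j$ be the resulting vectors in Equation~\eqref{equ:equilateral}, and $z_j$ the new orthogonal unit vector.  Glue white triangles along the way so that in the end
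\begin{itemize}
\setlength\itemsep{4pt}

  \item  each of $u_1, u_k, w_1, \ldots, w_{ k-1 }$ is carried by $2m$ edges,

  \item  each of $u_2, \ldots, u_{ k-1 }$ is carried by $m$ edges.

\end{itemize}
The resulting dissection has rank $k$ and $2m( k+1 ) + m( k-2 ) = n$ edges.  Equation~\eqref{equ:equilateral} implies
\[
  2u_{ j+1 }u_{ j+1 }^T + 2w_jw_j^T - u_ju_j^T = 3z_jz_j^T,
\]
and therefore
\[
  W
  = 3m\, u_1u_1^T + m\sum_{ j=1 }^{ k-1 } \big( 2u_{ j+1 }u_{ j+1 }^T + 2w_jw_j^T - u_ju_j^T \big)
  = 3m \Big( u_1u_1^T + \sum_{ j=1 }^{ k-1 } z_jz_j^T \Big).
\]
This is a scalar matrix because $u_1, z_1, \ldots, z_{ k-1 }$ is an orthonormal basis.  So equality holds in \eqref{equ:CB}.

Appending a zero column shows $L( k,n ) \leqslant L( k,n+1 )$, and the asymptotic statement follows.

(ii)  Let $N( n )$ be the maximum of $L( k,n )$ over $0 \leqslant k \leqslant n$.  Then $N( 2 ) = 2 = F_3$ and $N( 3 ) = 3 = F_4$.  For $n \geqslant 4$, choose $D$ with $| \cA( D ) | = N( n )$.  It arises from some $D_0$ by gluing a triangle, which we can assume to be white by Remark~\ref{rmk:orientations}(ii).

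By Lemma~\ref{lem:gluing}, the members of $\cA( D )$ which omit $e''$ number $| \cA( D_0 ) | \leqslant N( n-1 )$.  The members which contain $e''$ all omit $e'$.  If there are any, then by Lemma~\ref{lem:trees}(i) and Remark~\ref{rmk:standard}(iii), removing $e''$ from them gives the positroid of a unimodular point with $n-2$ columns.  Hence $N( n ) \leqslant N( n-1 ) + N( n-2 )$, and $N( n ) \leqslant F_{ n+1 }$ by induction.

To attain the bound, let $x$ and $y$ be the numbers of members of $\cA( D_0 )$ which omit and contain an edge $e$.  Glue a triangle onto $e$ and consider the same two numbers for $e'$.  By Lemma~\ref{lem:gluing} they are $( x+y,y )$ if the triangle is white and $( x,x+y )$ if it is black.  Starting from a white triangle and alternating colours gives
\[
  ( 2,1 ), \; ( 2,3 ), \; ( 5,3 ), \; ( 5,8 ), \; \ldots.
\]
With $n-2$ triangles we get a dissection of rank $\lfloor n/2 \rfloor$ with $| \cA( D ) | = F_{ n+1 }$.  Exchanging the colours gives rank $\lceil n/2 \rceil$.
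\end{proof}

\begin{Remark}
Lemma~\ref{lem:gluing} identifies $\cA( D )$ with the set of spanning trees of a series-parallel network with $k+1$ vertices and $n$ edges.  A white triangle doubles an edge and a black triangle subdivides one.  So for all $n \geqslant 3$ and $0 < k < n$, the number $L( k,n )$ is the greatest number of spanning trees of such a network.  Once this reduction has been made, the Fibonacci bound is a known one, compare \cite{St}.
\hfill $\Box$
\end{Remark}

\section{Proof of Theorem D}
\label{sec:ThmD}

\begin{Setup}
Let $0 < k < n$ and $X \in \Grp( k,n )$, and let $\cS$ be the family of sets $I$ for which $\Delta_I$ is smallest.  The height function of $I$ which vanishes at $0$ is denoted by $h_I$.  A difference $h_I - h_J$ is periodic, and we view it as a function on $\BZ/n\BZ$.
\hfill $\Box$
\end{Setup}

\begin{Lemma}
\label{lem:one_peak}
For $I,J \in \cS$, the set on which $h_I - h_J$ attains its maximum is a cyclic interval.
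\end{Lemma}

\begin{proof}
Let $\ell$ be the maximum, and set $h = h_I$ and $g = h_J + \ell$.  Then $g \geqslant h$, with equality precisely on the set in question.  If this set is not a cyclic interval, then its complement consists of at least two maximal cyclic intervals.  Let $U$ be one of them.

Let $p$ agree with $g$ on $U$ and with $h$ elsewhere, and let $q$ agree with $h$ on $U$ and with $g$ elsewhere.  These are height functions because $g = h$ at the two points adjacent to $U$.  They are incomparable, and $p \vee q = g$ while $p \wedge q = h$.  Lemma~\ref{lem:supermodular} gives $\Delta( p )\Delta( q ) < \Delta_I\Delta_J$, contradicting that $\Delta_I$ and $\Delta_J$ are smallest.
\end{proof}

We split $\cS$ into classes on which the height functions are close together, and bound each class by the polynomial method in the style of \cite{ABS}.

\begin{proof}[Proof of Theorem D]
Set $t = \lfloor \sqrt{k} \rfloor + 1$ and $m = \lfloor k/t \rfloor$.  Since $( t-1 )^2 \leqslant k < t^2$, we have $t-2 \leqslant m \leqslant t-1$.

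Divide the sets $\{ i_1 < \cdots < i_k \}$ in $\cS$ into classes according to the values of $i_t, i_{ 2t }, \ldots, i_{ mt }$.  There are at most $n^m/m!$ classes.  Let $\cT$ be one of them.  For $0 \leqslant a \leqslant n$, the number $\lfloor h_I( a )/t \rfloor$ is the same for all $I \in \cT$.  So $h_I( a )$ is confined to $t$ consecutive integers, and $h_I - h_J \leqslant t-1$ for $I,J \in \cT$.

For $I,J \in \cT$ set
\[
  c_{ \ell }( I,J ) = \big| \{\, a \in I \setminus J \mid h_I( a ) - h_J( a ) = \ell \,\} \big|
  \;\;,\;\;
  \psi_J( I ) = \prod_{ \ell = 1 }^{ t-1 } \big( 1 - c_{ \ell }( I,J ) \big).
\]
The number $c_{ \ell }( I,J )$ counts the steps of $h_I - h_J$ from $\ell - 1$ up to $\ell$.  Suppose that the maximum $\ell$ of $h_I - h_J$ is positive.  By Lemma~\ref{lem:one_peak} it is attained on a cyclic interval, and this interval omits $0$.  Hence $c_{ \ell }( I,J ) = 1$ and $\psi_J( I ) = 0$.

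So $\psi_J( I ) = 0$ unless $h_I \leqslant h_J$, while $\psi_J( J ) = 1$.  The matrix $\big( \psi_J( I ) \big)$ is therefore unitriangular in a suitable ordering of $\cT$, and the functions $\psi_J : \cT \rightarrow \BR$ are linearly independent.

Let $x_{ a,j } : \cT \rightarrow \{ 0,1 \}$ take the value $1$ on the sets $I$ with $a \in I$ and $h_I( a ) = j$.  Then
\[
  c_{ \ell }( -,J ) = \sum_{ a \notin J } x_{ a,\,h_J( a ) + \ell },
\]
so $\psi_J$ is a polynomial of degree at most $t-1$ in the $x_{ a,j }$.  For fixed $a$, at most $t$ of these functions are non-zero, and they are orthogonal idempotents.  It is thus enough to use monomials whose indices $a$ are distinct, whence
\[
  | \cT |
  \leqslant \sum_{ r=0 }^{ t-1 } \binom{ n }{ r } t^r
  \leqslant n^{ t-1 } \sum_{ r=0 }^{ t-1 } \frac{ t^r }{ r! }
  \leqslant \exp( t )\, n^{ t-1 }.
\]
Multiplying by the number of classes gives
\[
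  | \cS | \leqslant \frac{ \exp( m+2 ) }{ m! }\, n^{ 2( t-1 ) }.
\]
The fraction is largest for $m = 2$, where it is less than $28$.
\end{proof}

\section{Questions}
\label{sec:questions}

\begin{enumerate}
\setlength\itemsep{4pt}

  \item  Theorem A expresses $L( k,n )$ as a maximum over finitely many dissections, and Theorem B evaluates it in two ranges.  Is there a closed formula for all $k$ and $n$?

  \item  What are the analogues of Theorems A and B for the smallest non-zero minors in $\Grn( k,n )$?  They must be different.  The matrix
\[
  \begin{pmatrix}
    1 & 1 & 0 & 0 & 0 & 1 \\
    0 & 1 & 1 & 1 & 0 & 0 \\
    0 & 0 & 0 & 1 & 1 & 1
  \end{pmatrix}
\]
has three maximal minors equal to $0$, one equal to $2$, and $16$ equal to $1$, whereas $L( 3,6 ) = 13$.

  \item  We do not claim that Theorem D is sharp.  What is the true order of growth of the number of smallest minors in $\Grp( k,n )$?

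  \item  Can the results of \cite{FM} on second largest minors be extended to $\Grn( k,n )$, with chambers in the place of maximal sorted families?

\end{enumerate}

\end{document}
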